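\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\xo}{\boldsymbol{x_0}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\baselineskip=15pt

\title[Orthant walks and reflection groups: short proofs]{Short proofs of two theorems on orthant walks and reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gohier, Humbert and Raschel proved two theorems relating walks in an orthant to reflection groups. The first says that the group of a small step model maps onto the reflection group of an associated cone. The second says that the polyhedral nodal domains of the sphere are the chambers of finite reflection groups, and gives their first Dirichlet eigenvalue. We give shorter proofs of both, in full generality. The first follows from one identity, which writes each generator of the group as a gradient step. For the second we treat one hyperplane at a time, and use only the parity and the number of roots of polynomials in one variable.
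\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection*{Walks in an orthant and their cone}
Consider a weighted walk on $\mathbb Z^d$ confined to the orthant $\R_+^d$. Once its drift has been removed, a linear change of coordinates makes its covariance the identity and turns the orthant into a polyhedral cone $T$. Denisov and Wachtel \cite{DeWa-15} showed that, up to periodicity, the number of walks of length $n$ between two fixed points behaves like $c\rho^nn^{-\alpha}$, with
\begin{equation}
\label{eq:alpha}
   \alpha=1+\sqrt{\lambda_1+\left(\tfrac d2-1\right)^2}.
\end{equation}
Here $\lambda_1$ is the first Dirichlet eigenvalue of $T\cap\Sph$. A model with small steps also carries a group $G$ of birational maps, on which many exact enumeration methods depend \cite{FaIaMa-17,BMMi-10}.

\subsection*{Two theorems and their background}
Gohier, Humbert and Raschel \cite{GoHuRa-25} connected both $G$ and $\lambda_1$ with the reflections in the walls of $T$. Each part of their paper has one main theorem.

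The first \cite[Thm~5 and Cor.~6]{GoHuRa-25} gives a morphism from $G$ onto the group generated by these reflections. It is obtained by taking Jacobians at a fixed point, a device used earlier in \cite{BMMi-10,DuHoWa-16} to show that certain groups are infinite. Elvey Price, Humbert and Raschel \cite{EPHuRa-25} have since proved that the morphism is injective when $G$ is finite.

The second \cite[Thm~14]{GoHuRa-25} determines the polyhedral domains of $\Sph$ that are nodal, and computes $\lambda_1$ for them. It builds on work of B\'erard and Besson \cite{BeBe-80}. Humbert and Raschel \cite{HuRa-25} apply the theorem, and repeat parts of its proof, in their study of discrete harmonic polynomials. An analogue for Euclidean polytopes is given in \cite{Ro-20}.

\subsection*{Main results}
We reprove these results as Theorems~\ref{thm:morphism} and~\ref{thm:nodal}. No statement of \cite{GoHuRa-25} is used.

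For Theorem~\ref{thm:morphism}, the proof in \cite{GoHuRa-25} checks that the critical point of the inventory is fixed, differentiates an invariance relation twice, and then determines the eigenspaces of each Jacobian. We replace these three steps by the identity \eqref{eq:gradient}, whose derivative is the usual formula for a reflection.

For Theorem~\ref{thm:nodal}, we keep the eigenfunction of \cite{GoHuRa-25}, a product of linear forms, and we also rely on a reflection principle. The rest is simplified as follows.
\begin{itemize}
   \item Antisymmetric polynomials for the whole group, their divisibility lemma and unique factorization are not needed. A count of roots on a line (Lemma~\ref{lem:count}) serves for both implications.
   \item The partition of the hyperplanes into orbits is replaced by evaluation at one point of a hyperplane.
   \item The gluing and unique continuation argument is replaced by a comparison of coefficients (Lemma~\ref{lem:odd}).
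   \item The induction on stabilizers is replaced by an embedding in a symmetric group.
\end{itemize}

Several ingredients of this second proof are classical, and our contribution there is the economy of the argument. Lemma~\ref{lem:odd} is the polynomial case of the reflection principle of Lam\'e and Schwarz. The product of the positive roots has long been known to be harmonic for reasons of degree; see Steinberg \cite{St-64}, and \cite{BeBe-80}. The embedding in a symmetric group is the one in \cite[Sec.~1.2]{Hu-90}. Linear factors of harmonic polynomials have also been studied for their own sake, in connection with Coxeter arrangements; see \cite{AgKr-00,Gi-21}.

\part{The group of the walk}

Section~\ref{sec:prelim} sets up the objects, and Section~\ref{sec:morphism} constructs the morphism.

\section{Preliminary notations and results}
\label{sec:prelim}

\subsection{The step set and its group}
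Let $\mathcal S\subset\{-1,0,1\}^d$ have weights $w(s)>0$, and let $\chi(x)=\sum_{s\in\mathcal S}w(s)x^s$ be its inventory. We assume:
\begin{enumerate}[label={\rm (H)},ref={\rm (H)}]
   \item\label{hyp} for every $v\in\R^d\setminus\{0\}$, some $s\in\mathcal S$ satisfies $\langle v,s\rangle>0$.
\end{enumerate}
This follows from the hypothesis of \cite{GoHuRa-25} that any two lattice points of the orthant can be joined by a walk. Indeed, if \ref{hyp} failed for $v$, no walk could increase $\langle v,\cdot\rangle$.

For each $i$, write
\begin{equation}
\label{eq:ABC}
   \chi=x_iA_i+B_i+C_i/x_i,
\end{equation}
where $A_i,B_i,C_i$ do not involve $x_i$. By \ref{hyp}, $A_i$ and $C_i$ are positive on $(0,\infty)^d$. The map $\varphi_i$ that replaces $x_i$ by $C_i/(x_iA_i)$, leaving the other coordinates unchanged, is thus a smooth involution of $(0,\infty)^d$. The group of the walk is $G=\langle\varphi_1,\ldots,\varphi_d\rangle$.

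\subsection{The cone and its reflection group}
In the variables $y_i=\log x_i$, the inventory is $\sum_s w(s)e^{\langle s,y\rangle}$. By \ref{hyp}, this function has a positive definite Hessian and tends to $+\infty$ at infinity. So $\chi$ has exactly one critical point $\xo$ in $(0,\infty)^d$. At a critical point, definiteness of the Hessian does not depend on the coordinates. Hence
\[
   [h,k]:=\mathrm D^2\chi(\xo)(h,k)
\]
is a scalar product on $\R^d$.

Let $(e_i)$ be the canonical basis and $f_i=e_i/\sqrt{[e_i,e_i]}$. The covariance matrix of the model, called $\Delta$ in \cite{GoHuRa-25}, is $\Sigma=([f_i,f_j])_{i,j}$. Put $u_i=\Sigma^{1/2}e_i$. Since $\Sigma^{1/2}$ is symmetric,
\[
   T:=\Sigma^{-1/2}\R_+^d=\{x\in\R^d:\langle u_i,x\rangle\geq0\text{ for all }i\}.
\]
The walls of $T$ are therefore the hyperplanes $u_i^\perp$. Let $r_i$ be the orthogonal reflection in $u_i^\perp$, and let $H=\langle r_1,\ldots,r_d\rangle$.

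\section{A morphism onto the reflection group}
\label{sec:morphism}

\begin{thm}
\label{thm:morphism}
Set $J(g)=\Jac_{\xo}g$ for $g\in G$. Then:
\begin{enumerate}[label={\rm(\roman*)},ref={\rm(\roman*)}]
   \item\label{i} $J:G\to GL_d(\R)$ is a morphism;
   \item\label{ii} $J(\varphi_i)$ is the $[\cdot,\cdot]$-orthogonal reflection sending $e_i$ to $-e_i$;
   \item\label{iii} the scalar product $[\cdot,\cdot]$ is invariant under $\Ima J$;
   \item\label{iv} the linear map $\Phi:f_i\mapsto u_i$ is an isometry from $(\R^d,[\cdot,\cdot])$ to $(\R^d,\langle\cdot,\cdot\rangle)$.
\end{enumerate}
Consequently, $g\mapsto\Phi J(g)\Phi^{-1}$ is a surjective morphism $G\to H$ sending $\varphi_i$ to $r_i$.
\end{thm}

\begin{proof}
By \eqref{eq:ABC} we have $\partial_i\chi=A_i-C_i/x_i^2$. So $\varphi_i$ is a gradient step in the $i$-th coordinate:
\begin{equation}
\label{eq:gradient}
   \varphi_i(x)=x-\frac{x_i}{A_i}\,\partial_i\chi(x)\,e_i.
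\end{equation}
In particular $\varphi_i$ fixes $\xo$, and the chain rule gives \ref{i}. At $\xo$ we have $\partial_i\chi=0$, and so $[e_i,e_i]=2C_i/x_i^3=2A_i/x_i$. Differentiating \eqref{eq:gradient} at this point gives
\[
   J(\varphi_i)h=h-2\,\frac{[e_i,h]}{[e_i,e_i]}\,e_i.
\]
This is \ref{ii}, and \ref{iii} follows. Finally, $\langle u_i,u_j\rangle=\langle e_i,\Sigma e_j\rangle=[f_i,f_j]$, which is \ref{iv}. The isometry $\Phi$ conjugates the reflection along $f_i$ to the reflection along $u_i$, which is $r_i$.
\end{proof}

\part{Polyhedral nodal domains}

This part is independent of the first, and the letter $H$ now denotes a hyperplane. Section~\ref{sec:nodal} contains the theorem and its proof, and Section~\ref{sec:ex} returns to walks.

\section{Characterization and principal eigenvalue}
\label{sec:nodal}

Let $d\geq2$. All hyperplanes pass through the origin. We write $s_H$ for the orthogonal reflection in $H$, and $\Delta$ for the Laplacian of $\R^d$.

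\begin{defn}
A polyhedral domain is a non-empty set $U=\Sph\cap H_1^+\cap\cdots\cap H_r^+$, where $H_i^+$ is an open half-space bounded by a hyperplane $H_i$, and $r$ is as small as possible. It is nodal if some Laplace eigenfunction of the whole sphere is positive on $U$ and zero on $\partial U$.
\end{defn}

\begin{thm}
\label{thm:nodal}
A polyhedral domain $U$ is nodal if and only if there is a finite set $\Lambda$ of hyperplanes such that
\begin{enumerate}[label={\rm(\alph*)},ref={\rm(\alph*)}]
   \item\label{a} $U$ is a connected component of $\Sph\setminus\bigcup_{H\in\Lambda}H$;
   \item\label{b} the group $W=\langle s_H:H\in\Lambda\rangle$ is finite and permutes $\Lambda$.
\end{enumerate}
For any such $\Lambda$, with $k=\sharp\Lambda$, the first Dirichlet eigenvalue of $U$ is
\[
   \lambda_1(U)=k(d-2+k).
\]
\end{thm}

In \cite{GoHuRa-25}, the set difference in \ref{a} is misprinted as an intersection.

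\subsection{Preliminary results}
We take for granted the same two textbook facts as \cite{GoHuRa-25}.
\begin{enumerate}[label={\rm (F\arabic*)},ref={\rm (F\arabic*)}]
   \item\label{F1} The Laplace eigenfunctions of $\Sph$ are exactly the restrictions of the non-zero homogeneous harmonic polynomials. Degree $n$ corresponds to the eigenvalue $n(d-2+n)$. See \cite[Ch.~II]{Ch-84}.
   \item\label{F2} A Dirichlet eigenfunction that is positive on its domain belongs to the first eigenvalue. See \cite[Ch.~I]{Ch-84}.
\end{enumerate}

\begin{lem}
\label{lem:count}
A non-zero homogeneous polynomial $P$ of degree $n$ vanishes on at most $n$ hyperplanes.
\end{lem}

\begin{proof}
Fix $x$ with $P(x)\neq0$. Given $m$ distinct hyperplanes on which $P$ vanishes, write them as kernels of linear forms $\ell_1,\ldots,\ell_m$ with $\ell_i(x)=1$. These forms are distinct, so they take distinct values at some $v$. The polynomial $t\mapsto P(tx-v)$ has degree $n$ and has the $m$ roots $\ell_i(v)$.
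\end{proof}

\begin{lem}
\label{lem:odd}
If a harmonic polynomial $P$ vanishes on a hyperplane $H$, then $P\circ s_H=-P$.
\end{lem}

\begin{proof}
Take orthonormal coordinates $(t,y)$ with $H=\{t=0\}$, and write $P=\sum_jp_j(y)t^j$. The equation $\Delta P=0$ reads $(j+1)(j+2)p_{j+2}=-\Delta_yp_j$. Since $p_0=0$, all $p_j$ with $j$ even vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nodal}}

\emph{Sufficiency and the eigenvalue.}
Let $\Lambda$ satisfy \ref{a} and \ref{b}. Choose a unit normal $n_H$ to each $H\in\Lambda$, and set
\[
   P=\prod_{H\in\Lambda}\langle n_H,\cdot\rangle.
\]
Fix $H\in\Lambda$ and write $P=\langle n_H,\cdot\rangle\,Q$. Since $s_H$ permutes $\Lambda\setminus\{H\}$, we have $Q\circ s_H=\pm Q$. Evaluating at a point of $H$ that lies on no other member of $\Lambda$ shows that the sign is $+$. So $P$ is odd across $H$. Then $\Delta P$ is odd too, and it vanishes on $H$.

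Thus $\Delta P$ vanishes on $k$ hyperplanes and has degree less than $k$. By Lemma~\ref{lem:count}, $\Delta P=0$. By \ref{a}, $P$ vanishes on $\partial U$ and one of $\pm P$ is positive on $U$. Now \ref{F1} shows that $U$ is nodal, and \ref{F2} that $\lambda_1(U)=k(d-2+k)$.

\medskip

\emph{Necessity.}
Let $U$ be nodal. By \ref{F1}, some homogeneous harmonic polynomial $P$ is positive on $U$ and zero on $\partial U$. Let $\Lambda$ be the set of all hyperplanes on which $P$ vanishes. It is finite by Lemma~\ref{lem:count}.

By Lemma~\ref{lem:odd}, each $s_H$ with $H\in\Lambda$ preserves the zero set of $P$, and so permutes $\Lambda$. Hence $W$ permutes the finite set $R$ of unit normals to the members of $\Lambda$. It also fixes $R^\perp$ pointwise, so it embeds in the symmetric group of $R$. This proves \ref{b}.

By minimality of $r$, the convex open set $\bigcap_{j\neq i}H_j^+$ has points both inside and outside $H_i^+$. It therefore meets $H_i$ in a non-empty open subset of $H_i$. This subset lies in the cone over $\partial U$, so $P$ vanishes on it, and hence on $H_i$. Thus every $H_i$ belongs to $\Lambda$, and $\partial U\subset\bigcup_{H\in\Lambda}H$. On the other hand, $U$ avoids this union because $P>0$ on $U$. So $U$ is open and closed in $\Sph\setminus\bigcup_{H\in\Lambda}H$. Being the trace on $\Sph$ of an open convex cone, $U$ is connected. This proves \ref{a}. \qed

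\section{The critical exponent and two examples}
\label{sec:ex}

If the interior of $T$ is a chamber of a finite reflection group with $k$ reflections, then Theorem~\ref{thm:nodal} and \eqref{eq:alpha} give
\[
   \alpha=k+\frac d2.
\]

\begin{ex}
Take the tandem model $\chi=x_1^{-1}+\sum_{i<d}x_ix_{i+1}^{-1}+x_d$, also treated in \cite{GoHuRa-25}. Here $\xo=(1,\ldots,1)$, and the off-diagonal entries of $\Sigma$ are $-\frac12$ for $|i-j|=1$ and $0$ otherwise. So $T$ is a chamber of type $A_d$, with $k=d(d+1)/2$ and $\alpha=d(d+2)/2$.
\end{ex}

\begin{ex}
A chamber of type $B_d$ has $k=d^2$, so $\alpha=d^2+d/2$. For $d=4$ we get $\lambda_1=16\cdot18=288$. The value $272$ listed in \cite[Sec.~6.3]{GoHuRa-25} should be corrected accordingly.
\end{ex}

\end{document}
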